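# Band-edge conductance of a lossy fermionic chain at exceptional points of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-temperature conductance of a boundary driven fermionic chain with particle loss, at a band edge where the transfer matrix has an exceptional point of any even order $p$. For an arbitrary cluster of lossy sites we derive a closed formula, with error bounds that are uniform in the number of sites and in their rates. It describes up to $p/2$ resonances in the system size $N$. At these resonances $N$ times the conductance takes values in the universal ratio $(p-1):(p-3):\dots:1$, and between them the transmission descends a staircase of perfect squares. This proves, at all orders, the cascade of transport regimes observed by Ganguly, Kulkarni and Agarwalla, and it corrects their early-size exponent. For separated clusters we show that the largest one alone fixes the sequence of regimes. For uniform loss we obtain the full crossover function and the height of the ballistic plateau.

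## I. Introduction

The dependence of conductance on length is a standard way to classify transport in open quantum systems, and it is anomalous at a band edge. There the transfer matrix has an exceptional point (EP), and a clean chain conducts as $N^{-2}$ [1,2]. Longer-range hopping gives EPs of any even order $p$ without changing this exponent [3]. The order shows up once the bulk is coupled to an environment. Dephasing probes on every site produce a superballistic window, in which the conductance grows with $N$ [4], with exponent $p-1$ [3].

Particle loss is a different kind of coupling, for which Landauer-type formulas are available [5,6]. The closest work to ours is that of Ganguly, Kulkarni and Agarwalla [7], who found that a few lossy sites generate several band-edge regimes. They treated analytically one site at $p=2,4$, two sites at $p=4$, and uniform loss at $p=2$. Their $p=4$ calculations omit the reservoir self-energies. For higher orders they relied on numerics, and proposed that $p/2$ symmetrically placed channels produce a cascade of superballistic and subdiffusive windows. We know of no proof of this cascade and no determination of its amplitudes.

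Here we treat every $p$, with reservoirs of arbitrary fixed coupling strength. Our results are the following.

1. For one lossy site, a single formula covers all regimes. It shows that the early law is $N^{-2}$ at every order, rather than the $N^{-p/2}$ reported in [7].
2. For any narrow cluster in the bulk, the conductance at weak loss depends on the loss profile only through $p/2$ numbers. We give the dependence explicitly (Theorem 1).
3. For several separated clusters with loss strength $\gamma$, all crossovers occur at $N\sim\gamma^{-1/j}$ with $j=p,p-1,\dots$. The size of the largest cluster decides where this sequence stops (Theorem 2).
4. For uniform loss, an elementary scaling function describes the whole crossover to the ballistic plateau (Theorem 3).

Section II defines the model. Sections III, IV and V treat localized, multiple and extensive loss, and Sec. VI concludes. The proofs are in the appendices.

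## II. Setup

We use the model of [7]. The chain has $N$ sites, hopping amplitudes $J_1,\dots,J_n$ with $J_n\ne0$, and dispersion $\omega(k)=-2\sum_rJ_r\cos rk$. Wide-band reservoirs couple to sites $1$ and $N$ with strength $\gamma_0>0$. Site $j$ loses particles through the Lindblad operator $\sqrt{\gamma_j}\,c_j$.

The chemical potential $\mu$ lies at a band edge that is attained only at $k_b=0$ or only at $k_b=\pi$. Then

$$a(\theta):=|\mu-\omega(k_b+\theta)|=(2-2\cos\theta)^q\,b(\theta),\tag{1}$$

where $b>0$ is a trigonometric polynomial. The order of the EP is $p=2q\le 2n$. Only three constants of the lattice and contacts will matter:

$$b_0=b(0),\qquad \rho=\exp\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\ln b(\theta),\qquad \chi=\frac{\gamma_0\rho}{\rho^2+\gamma_0^2/4}.\tag{2}$$

Reference [7] considers the highest-order case $q=n$, in which $b_0=\rho=|J_n|$.

Let $\mathcal G$ be the retarded Green's function at $\mu$. The conductance is [5–7]

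$$G=T+\frac{\gamma_0}{4}\sum_j\gamma_j\left(|\mathcal G_{1j}|^2+|\mathcal G_{Nj}|^2\right),\qquad T=\gamma_0^2|\mathcal G_{1N}|^2.\tag{3}$$

For mirror-symmetric loss this is the quantity studied in [7]. In general it is the zero-bias differential conductance of the mean current $(I_L+I_R)/2$ under a symmetric bias.

Let $A$ be the $N\times N$ Toeplitz matrix with symbol $a$. Put $g=A^{-1}$ and $W=\mathrm{diag}(w_j)$ with $w_j=\gamma_j/2$. Up to signs and complex conjugation, which do not affect (3), $\mathcal G^{-1}$ equals $A+iW$ with $i\gamma_0/2$ added at sites $1$ and $N$.

Let $\mathsf g$ be the $2\times2$ block of $(A+iW)^{-1}$ on these two sites, and let $Q=(1+i\gamma_0\mathsf g/2)^{-1}$. The Dyson equation and the identity $(A-iW)^{-1}W(A+iW)^{-1}=-\mathrm{Im}(A+iW)^{-1}$ give, exactly,

$$T=\gamma_0^2|\mathsf g_{1N}\det Q|^2,\qquad G-T=\frac{\gamma_0}{2}\,\mathrm{tr}\left[Q^\dagger(-\mathrm{Im}\,\mathsf g)Q\right].\tag{4}$$

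The matrix $-\mathrm{Im}\,\mathsf g$ is positive semidefinite. Hence, whenever $\rho\,\mathsf g=1+O(\eta)$ with $\eta$ small,

$$T=\chi^2|\rho\,\mathsf g_{1N}|^2\,[1+O(\eta)],\qquad G-T=-\frac{\chi\rho}{2}\,\mathrm{Im\,tr}\,\mathsf g\;[1+O(\eta)].\tag{5}$$

We write $f\asymp f'$ when the ratio is bounded above and below by positive constants. All constants may depend on the lattice and on $\gamma_0$.

## III. Localized loss

Take one channel of rate $\gamma$ at the middle site. Theorem 1 below then gives

$$G=\frac{1+O(1/N)}{1+y^2}\left[\frac{\chi(p-1)\,y}{N}+\frac{\chi^2\left[q^2+(q-1)^2y^2\right]}{N^2}\right],\qquad y=\frac{\gamma\,(N/4)^{p-1}}{2b_0(p-1)[(q-1)!]^2}.\tag{6}$$

The error is uniform over all $\gamma>0$ when $p\ge4$, and over bounded $\gamma$ when $p=2$. As a check, $p=2$ and $J_1=\gamma_0=1$ give $G\simeq16/(25N^2)+\gamma/10$ for $y\ll1$, which is Eq. (41) of [7].

For $p\ge4$, small $\gamma$ and large $N$, Eq. (6) contains four regimes:

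$$G\asymp\begin{cases}N^{-2},&N<\gamma^{-1/p},\\ \gamma N^{p-2},&\gamma^{-1/p}<N<\gamma^{-1/(p-1)},\\ \gamma^{-1}N^{-p},&\gamma^{-1/(p-1)}<N<\gamma^{-1/(p-2)},\\ N^{-2},&N>\gamma^{-1/(p-2)}.\end{cases}\tag{7}$$

The last three exponents confirm Table I of [7]. For $p\ge6$ the first does not. That work reports $N^{-p/2}$ and a superballistic onset at $\gamma^{-2/(3p-4)}$, whereas the asymptotic laws are $N^{-2}$ and $\gamma^{-1/p}$.

A large finite-size correction is a likely cause of the difference. For $q=n$, with $(x)_r$ the rising factorial, the first column of $g$ is the classical expression (see [8])

$$g_{1j}=\frac{(j)_{n-1}(N+1-j)_n}{\rho\,(n-1)!\,(N+n)_n}.\tag{8}$$

Indeed, this polynomial of degree $2n-1$ solves the bulk recursion. It vanishes at $j=2-n,\dots,0$ and $j=N+1,\dots,N+n$, and its value $(-1)^{n-1}/\rho$ at $j=1-n$ supplies the unit source. Inserting (8) in (4) at $\gamma=0$ gives

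$$T=\frac{\chi^2n^2}{N^2}\left[1+\frac2N\left(n^2\,\frac{\gamma_0^2-4\rho^2}{\gamma_0^2+4\rho^2}-n+1\right)+O(N^{-2})\right].\tag{9}$$

The parameters used in [7] for $p\ge6$ have $\gamma_0\gg\rho$. The correction is then close to $2(n^2-n+1)/N$. It steepens the decay in short chains, and does so more strongly at higher order.

## IV. Multiple non-extensive loss

### A. A single cluster

Let $K$ sites have arbitrary positive loss rates, all within an integer distance $\ell\ge1$ of a site $m$. Put $\xi=m/N$ and $\varepsilon=\ell/N$. For $s=0,\dots,q-1$ define

$$h_s=\min_{P\text{ monic},\ \deg P=s}\ \sum_jw_jP(j)^2.\tag{10}$$

These are the squared norms of the orthogonal polynomials of the loss profile. Thus $h_0$ is half the total rate, $h_1/h_0$ is the spatial variance, and $h_s=0$ for $s\ge K$. Define also

$$d_s=p-1-2s,\qquad \kappa_s=d_s\left[\frac{(p-2-2s)!}{(q-1-s)!\,(p-1-s)!}\right]^2,\qquad y_s=\frac{\kappa_sh_s}{b_0}\,[N\xi(1-\xi)]^{d_s},\tag{11}$$

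and $c_\xi=\frac12\left(\frac{1-\xi}{\xi}+\frac{\xi}{1-\xi}\right)$, which equals $1$ at the middle of the chain.

**Theorem 1.** *Let $\xi$ lie in a fixed compact subset of $(0,1)$, and let $\varepsilon$ be sufficiently small. Then*

$$T=\frac{\chi^2}{N^2}\left\{\left|q-\sum_{s=0}^{q-1}(-1)^sd_s\frac{iy_s}{1+iy_s}\right|^2+O(\varepsilon)\right\},\tag{12}$$

$$G-T=\frac{\chi c_\xi}{N}\,[1+O(\varepsilon)]\sum_{s=0}^{q-1}\frac{d_s\,y_s}{1+y_s^2}+\mathcal R.\tag{13}$$

*Here $\mathcal R=0$ if $K\le q$, and otherwise $0\le\mathcal R\le C\ell N^{-2}\min(1,\ell h_{q-1})$. The constants and the threshold for $\varepsilon$ do not depend on $K$, on $\ell$, on the arrangement of the sites, or on their rates.*

*The explicit terms give $G$ with relative error $O(\varepsilon+\ell^2h_{q-1}^2)$. If $K\le q$, the relative error is $O(\varepsilon+\varepsilon h_{q-1})$.*

The proof is in Appendices A and B. For a fixed cluster with rates proportional to $\gamma$, the relative error is $O(1/N+\gamma^2)$ through every crossover. The theorem also allows $K$ and $\ell$ to grow with $N$.

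The mechanism is as follows. At the band edge the wavefunction is smooth across the cluster, and $y_s$ measures the damping of its $s$th derivative there. For $y_s\ll1$ this derivative absorbs in proportion to $y_s$. For $y_s\gg1$ it is pinned to zero, as in the quantum Zeno effect, and its absorption falls as $1/y_s$. Since $y_{s+1}=O(\varepsilon^2y_s)$, the derivatives are pinned one at a time. This separation has three consequences.

*Odd-integer resonances.* When $y_s=1$,

$$NG=\tfrac12\chi c_\xi\,(p-1-2s)+O(\varepsilon).\tag{14}$$

The loss profile decides where each resonance occurs, but not its height.

*Transmission staircase.* Since $d_s=(q-s)+(q-s-1)$, the sum in (12) telescopes. When exactly $s$ derivatives are pinned, $N^2T\simeq\chi^2(q-s)^2$.

*Optimal loss.* The supremum of $NG$ over all loss profiles in the window is $\frac12\chi c_\xi(p-1)+O(\varepsilon)$. A single site tuned to $y_0=1$ reaches this value.

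### B. Several clusters

Now take finitely many clusters of fixed shape, located at $\xi_iN+O(1)$ with distinct $\xi_i\in(0,1)$. Cluster $i$ has $K_i$ sites, and each rate is $\gamma$ times a fixed positive number.

**Theorem 2.** *Let $K=\max_iK_i$. For all sufficiently large $N$, uniformly in $0<\gamma\le1$,*

$$G\asymp\frac1{N^2}+\frac1N\sum_{s<\min(K,q)}\frac{\gamma N^{d_s}}{1+\gamma^2N^{2d_s}}.\tag{15}$$

The proof is in Appendix C. After the initial $N^{-2}$ regime, each $s<\min(K,q)$ contributes two windows:

$$G\asymp\begin{cases}\gamma N^{p-2-2s},&\gamma^{-1/(p-2s)}<N<\gamma^{-1/(p-1-2s)},\\ \gamma^{-1}N^{-(p-2s)},&\gamma^{-1/(p-1-2s)}<N<\gamma^{-1/(p-2-2s)}.\end{cases}\tag{16}$$

For $s=q-1$ the first window is a ballistic plateau, and the second extends to infinity. If $K<q$, the sequence ends instead with $G\asymp N^{-2}$ for $N>\gamma^{-1/(p-2K)}$.

For one cluster with $K\ge p/2$, this is the cascade proposed in [7]. It needs no mirror symmetry. Moreover, $p/2-1$ sites already produce every superballistic window, and one more site adds the plateau. In contrast, any fixed number of macroscopically separated single sites produces only one rise and fall.

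## V. Extensive loss

Let $\gamma_j=\gamma$ on every site. Put $\omega_j=e^{i\pi(2j-q-1)/p}$ for $j=1,\dots,p$, and define

$$D(\lambda)=\sum_{\substack{I\subset\{1,\dots,p\}\\|I|=q}}\frac{\exp\left(\lambda\sum_{j\in I}\omega_j\right)}{\prod_{j\in I,\,l\notin I}(\omega_j-\omega_l)},\qquad\Phi(\lambda)=\frac{\lambda D'(\lambda)}{D(\lambda)}.\tag{17}$$

For example, $D\propto\sinh\lambda$ at $p=2$, and $D\propto\cosh(\sqrt2\lambda)+\cos(\sqrt2\lambda)-2$ at $p=4$.

**Theorem 3.** *Let $X=\gamma N^p/(2b_0)$ and $\mathcal F(X)=\mathrm{Im}\,\Phi(e^{i\pi/(2p)}X^{1/p})$. As $N\to\infty$ and $\gamma\to0$, at any relative speed,*

$$G=\left[\frac{\chi^2q^2}{N^2}+\frac{\chi}{N}\mathcal F(X)\right][1+o(1)].\tag{18}$$

*The scaling function satisfies*

$$\mathcal F(X)\simeq\frac{p!\,(p-2)!}{[(q-1)!]^2(2p-1)!}\,X\quad(X\to0),\qquad \mathcal F(X)\simeq\frac{X^{1/p}}{2\cos\frac{\pi}{2p}}\quad(X\to\infty).\tag{19}$$

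The proof is in Appendix D. The conductance passes from $N^{-2}$ to $\gamma N^{p-1}$ at $N\sim\gamma^{-1/(p+1)}$. For $N\gg\gamma^{-1/p}$ it settles at

$$G_\infty\simeq\frac{\chi}{2\cos\frac{\pi}{2p}}\left(\frac{\gamma}{2b_0}\right)^{1/p}.\tag{20}$$

At $p=2$ the exponents are those of [7], and the growth exponent $p-1$ matches the one known for dephasing [3]. The crossover function and the plateau amplitude are the new content.

## VI. Conclusions and outlook

We have obtained the band-edge conductance at every EP order for single, clustered and uniform loss, including prefactors and crossover shapes. The cascade arises because a cluster pins successive derivatives of the wavefunction. Each pinning carries an odd-integer weight that is independent of microscopic details.

For separated clusters we have determined $G$ only up to constants. The same holds in the final $N^{-2}$ regime when a cluster has more than $p/2$ sites with rates of order one. Band edges attained at several wave-vectors, finite temperature and interactions are natural next problems.

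## Appendix A: Green's function at the band edge

The entries of $g$ are known to approach the Green's kernel of the clamped operator $(-1)^q\partial_x^{p}$ [9,8], which is the covariance of a bridge of integrated Brownian motion [10]. We also need discrete derivatives and error bounds, so we derive the required statements directly.

### 1. Continuum limit

For linear functionals of $u\in\mathbb R^N$, use the inner product $\langle\phi\cdot u,\phi'\cdot u\rangle=\phi^Tg\phi'$. Then $g_{ij}=\langle u_i,u_j\rangle$.

Extend $u$ by zero, and put $\nabla u_t=u_t-u_{t-1}$. Let $v_t=\nabla^qu_t$ for $1\le t\le M=N+q$. For $s<q$,

$$u_1=v_1,\qquad u_N=(-1)^qv_M,\qquad\nabla^su_j=\sum_{t\le j}\binom{j-t+q-1-s}{q-1-s}v_t.\tag{A1}$$

Let $P_0,\dots,P_{q-1}$ be the orthonormal Legendre polynomials on $[0,1]$, and put $V_{ta}=P_a(t/N)$. The map $u\mapsto v$ is a bijection onto $\{v:V^Tv=0\}$. Also $u^TAu=v^TBv$, where $B$ is the $M\times M$ Toeplitz matrix of $b$. Therefore

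$$\langle v_t,v_{t'}\rangle=\left[B^{-1}-B^{-1}V(V^TB^{-1}V)^{-1}V^TB^{-1}\right]_{tt'}.\tag{A2}$$

In the series $B^{-1}=b_{\max}^{-1}\sum_j(1-B/b_{\max})^j$, the $j$th term has bandwidth $O(j)$ and exponentially small norm. So $B^{-1}$ decays exponentially away from the diagonal. Its rows also agree with those of the infinite or semi-infinite inverse, up to errors exponentially small in the distance to the omitted ends.

The infinite inverse has row sum $1/b_0$. For the semi-infinite one, factor $b=|\beta(e^{i\theta})|^2$, where the real polynomial $\beta$ has no zeros in the closed unit disc, $\beta(0)=\sqrt\rho$ and $\beta(1)=\sqrt{b_0}$. The first row of this inverse has generating function $1/[\beta(0)\beta(z)]$. Its first entry is therefore $1/\rho$, and its sum is $1/\sqrt{\rho b_0}$.

Let $(\cdot,\cdot)$ be the product in $L^2[0,1]$. For piecewise polynomials $f,\tilde f$ sampled at $t/N$, it follows that

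$$f^TB^{-1}\tilde f=\frac N{b_0}(f,\tilde f)+O(1),\qquad(B^{-1}f)_1=\frac{f(0)}{\sqrt{\rho b_0}}+O(1/N),\tag{A3}$$

and similarly at the right end.

Let $\Pi$ be the orthogonal projection on polynomials of degree less than $q$. Its kernel satisfies $\Pi(0,0)=q^2$ and $\Pi(0,1)=(-1)^{q-1}q$. Equations (A1)–(A3) give

$$\rho g_{11}=\rho g_{NN}=1-\frac{q^2}N+O(N^{-2}),\qquad\rho g_{1N}=\frac qN+O(N^{-2}).\tag{A4}$$

They also give $g_{1j}=O(N^{q-1})$ and $g_{jj}=O(N^{p-1})$, uniformly in $j$.

For $|j-m|\le\ell$ define

$$Y_s(j)=\sqrt{b_0}\,N^{-d_s/2}\,\nabla^su_j,\qquad\varphi_s^\xi(x)=\frac{(\xi-x)_+^{q-1-s}}{(q-1-s)!}.$$

By (A1), the coefficient of $v_t$ in $\sqrt{N/b_0}\,Y_s(j)$ is $\varphi_s^\xi(t/N)+O(\varepsilon)$. The only exception is $s=q-1$, where the error is $O(1)$ on $O(\ell)$ sites near $m$. Hence

$$\begin{aligned}\langle Y_s(j),Y_{s'}(j')\rangle&=(\varphi_s^\xi,(1-\Pi)\varphi_{s'}^\xi)+O(\varepsilon),\\ \sqrt{\rho N}\,\langle Y_s(j),u_1\rangle&=[(1-\Pi)\varphi_s^\xi](0)+O(\varepsilon),\\ \sqrt{\rho N}\,\langle Y_s(j),u_N\rangle&=(-1)^q[(1-\Pi)\varphi_s^\xi](1)+O(\varepsilon).\end{aligned}\tag{A5}$$

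The first line holds equally between two clusters, with their respective values of $\xi$.

### 2. Explicit orthogonalization

Put $\zeta=\xi(1-\xi)$. Let $\psi_0,\dots,\psi_{q-1}$ be the Gram–Schmidt orthonormalization of the functions $(1-\Pi)\varphi_s^\xi$, and let $\sigma_s=(\varphi_s^\xi,\psi_s)$.

**Lemma 1.** *One has $\sigma_s^2=s!^2\kappa_s\zeta^{d_s}$ and*

$$\left(\psi_s(0),\,(-1)^q\psi_s(1)\right)=\sqrt{d_s}\;\mathbf n_s,\qquad\mathbf n_s=\left((-1)^s\sqrt{\tfrac{1-\xi}{\xi}},\ \sqrt{\tfrac{\xi}{1-\xi}}\right).\tag{A6}$$

*Proof.* The construction combines two classical ideas: the Möbius covariance of $\partial_x^p$, and the integral formula for Padé approximants of a binomial. Put $\nu=q-1-s$ and $z(x)=(1-\xi)x/(x-\xi)$. Define

$$F(x)=(x-\xi)^{p-1}\int_{z_0}^{z(x)}t^\nu(t-1)^\nu(z(x)-t)^s\,dt,$$

with $z_0=0$ for $x<\xi$ and $z_0=1$ for $x>\xi$. The integral is a polynomial of degree $q+\nu$ in $z$. Each branch of $F$ is therefore a polynomial of degree less than $p$.

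Beta integrals give the following leading terms, where $[F]$ is the right branch minus the left branch:

$$\begin{aligned}F&\simeq(-1)^s\frac{\nu!\,s!}{q!}\,\xi^{q-1}(1-\xi)^q\,x^q&&(x\to0),\\ F&\simeq\frac{\nu!\,s!}{q!}\,\xi^q(1-\xi)^{q-1}(1-x)^q&&(x\to1),\\ F&\simeq\frac{(2\nu)!\,s!}{(q+\nu)!}\,\zeta^{q+\nu}(x-\xi)^s&&(x\to\xi),\\ [F]&\simeq(-1)^{\nu+1}\frac{\nu!^2}{(2\nu+1)!}\,\zeta^s(x-\xi)^{q+\nu}&&(x\to\xi).\end{aligned}$$

Thus $F$ belongs to the Sobolev space $H_0^q[0,1]$. As $U$ ranges over this space, $U^{(q)}$ ranges over $\ker\Pi$, and $U^{(a)}(\xi)=(\varphi_a^\xi,U^{(q)})$. Integration by parts gives

$$(F^{(q)},U^{(q)})=\sum_{i=\nu}^{q-1}(-1)^{i+1}[F]^{(q+i)}(\xi)\,U^{(q-1-i)}(\xi).$$

So $F^{(q)}$ is a combination of the $(1-\Pi)\varphi_a^\xi$ with $a\le s$. Its top coefficient is $\zeta^s(q+\nu)!\,\nu!^2/(2\nu+1)!$, which is positive. It is orthogonal to the functions with $a<s$, because $F^{(a)}(\xi)=0$ for those $a$. Hence $\psi_s=F^{(q)}/\|F^{(q)}\|$.

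Taking $U=F$ gives $\|F^{(q)}\|^2=\zeta^{p-1}s!^2\nu!^2/(2\nu+1)$. Since $2\nu+1=d_s$, the first three leading terms yield the lemma. ∎

### 3. Sets of nearby sites

For a set $S$ of sites, let $g_S$ be the corresponding principal submatrix of $g$, and let $\Delta(S)$ be the Vandermonde product. Define the $2\times2$ matrix $P^S_{ab}=g_{aS}\,g_S^{-1}g_{Sb}$ for $a,b\in\{1,N\}$. It is the Gram matrix of the projections of $u_1$ and $u_N$ on the span of $\{u_j\}_{j\in S}$.

**Lemma 2.** *Uniformly over sets $S$ of $r\le q$ sites within distance $\ell$ of $m$,*

$$\det g_S=\Delta(S)^2\prod_{s<r}\frac{\kappa_s(N\zeta)^{d_s}}{b_0}\,[1+O(\varepsilon)],\qquad\rho NP^S=\sum_{s<r}d_s\mathbf n_s\mathbf n_s^T+O(\varepsilon).\tag{A7}$$

*Proof.* Write $u[S]$ for a divided difference. If $j\notin S$ lies between the extreme points $j_-$ and $j_+$ of $S$, then

$$(j_+-j_-)\,u[S]=(j-j_-)\,u[S\cup j\setminus j_+]+(j_+-j)\,u[S\cup j\setminus j_-].$$

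Induction on the diameter gives a known fact [11]: a divided difference of order $s$ is a convex combination of the $\nabla^su_t/s!$, with $t$ in the range of its nodes.

Replace $\{u_j\}_{j\in S}$ by the Newton divided differences of orders $0,\dots,r-1$. This triangular change has determinant $\pm1/\Delta(S)$ and leaves $P^S$ unchanged. By convexity, the rescaled differences satisfy (A5). Their limiting Gram matrix is uniformly nonsingular, so Lemma 1 gives (A7). ∎

## Appendix B: Proof of Theorem 1

*Spectral representation.* Let $\mathcal C=W^{1/2}gW^{1/2}$, restricted to the lossy sites. Denote its eigenvalues by $x_0\ge\dots\ge x_{K-1}>0$ and its orthonormal eigenvectors by $o_\alpha$. Let $f_\alpha\in\mathbb R^2$ consist of entries $1$ and $N$ of $x_\alpha^{-1/2}gW^{1/2}o_\alpha$. The Woodbury identity reads

$$\mathsf g=\mathsf g\big|_{W=0}-\sum_\alpha f_\alpha f_\alpha^T\frac{ix_\alpha}{1+ix_\alpha}.\tag{B1}$$

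Write $x_I$ and $w_S$ for products over index sets. Then

$$e_r:=\sum_{|I|=r}x_I=\sum_{|S|=r}w_S\det g_S,\qquad\sum_{|I|=r}x_I\sum_{\alpha\in I}f_\alpha f_\alpha^T=\sum_{|S|=r}w_S\det g_S\;P^S.\tag{B2}$$

To see this, let $\mathbf a$ be any real combination of columns $1$ and $N$ of $W^{1/2}g$. Compute the sum of the principal $r\times r$ minors of $\mathcal C+t\,\mathbf{aa}^T$ in the eigenbasis and in the site basis. The terms of order $t^0$ and $t^1$ give (B2).

Put $\tau_r=\sum_{\alpha\ge r}x_\alpha$. We have

$$\frac{e_{r+1}}{e_r}\le\tau_r\le(r+1)\frac{e_{r+1}}{e_r},\qquad x_0\cdots x_{r-1}\le e_r\le\tau_0\cdots\tau_{r-1}.\tag{B3}$$

These follow by ordering the indices in each set $I$, and from $(r+1)e_{r+1}=\sum_{|I|=r}x_I\sum_{\alpha\notin I}x_\alpha$.

*Leading eigenvalues.* Let $r_*=\min(K,q)$. Heine's formula [12] states that $\sum_{|S|=r}w_S\Delta(S)^2=h_0\cdots h_{r-1}$. All terms of $e_r$ are positive, so Lemma 2 gives, uniformly in the rates,

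$$e_r=y_0\cdots y_{r-1}\,[1+O(\varepsilon)],\qquad r\le r_*.\tag{B4}$$

Thus $\tau_s\asymp y_s$ for $s<r_*$. Multiplying the minimizer in (10) by $j-m$ shows that $h_{s+1}\le\ell^2h_s$. Hence $y_{s+1}=O(\varepsilon^2y_s)$.

*Remaining eigenvalues.* Suppose $K>q$. The matrix $\mathcal C$ is the Gram matrix of the functionals $\sqrt{w_j}\,u_j$. By the variational principle, $\tau_q\le\sum_jw_j\,\mathrm{dist}(u_j,\mathcal U)^2$ for every space $\mathcal U$ of dimension at most $q$.

Let $\mathcal U$ be spanned by $\nabla^{q-1}u_m$ and by the $u_i$ on a set $S'$ of $q-1$ lossy sites. For $j\notin S'$, Newton interpolation gives $u_j=u[S'\cup j]\prod_{i\in S'}(j-i)$ modulo $\mathcal U$. Each difference $\nabla^{q-1}u_t-\nabla^{q-1}u_m$ in the window is, up to sign, a sum of at most $\ell$ distinct $v$'s. By (A2), its squared norm is at most $\ell/\min b$. Convexity then gives

$$\tau_q\le C\ell\sum_jw_j\prod_{i\in S'}(j-i)^2.$$

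Average over $S'$ with weights $w_{S'}\Delta(S')^2$. By Heine's formula, the sum averages to $qh_{q-1}$. Therefore

$$\tau_q\le Cq\,\ell h_{q-1}=O(\varepsilon y_{q-1}).\tag{B5}$$

In every case we now have $\tau_{s+1}=O(\varepsilon\tau_s)$ for $s<r_*$. Equations (B3) and (B4) imply

$$e_r=x_0\cdots x_{r-1}[1+O(\varepsilon)]\quad(r\le r_*),\qquad x_s=y_s[1+O(\varepsilon)]\quad(s<r_*).\tag{B6}$$

*Weights.* Let $\Lambda$ be the set of all lossy sites, so that $\sum_\alpha f_\alpha f_\alpha^T=P^\Lambda$. The Schur complement $g_{11}-P^\Lambda_{11}$ is the maximum of $2u_1-u^TAu$ over vectors vanishing on $\Lambda$. It is therefore at least the value of $g_{11}$ for a chain of length $m-\ell-1$. Applying (A4) at both ends gives

$$\rho N\sum_\alpha|f_\alpha|^2\le2c_\xi q^2+O(\varepsilon).\tag{B7}$$

Divide the second identity in (B2) by $e_r$, for $r\le r_*$. By (B6) and (B7), its left side becomes $\sum_{\alpha<r}f_\alpha f_\alpha^T+O(\varepsilon/N)$. Its right side is an average of the matrices $P^S$ in Lemma 2. Subtracting consecutive values of $r$ gives

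$$\rho Nf_sf_s^T=d_s\mathbf n_s\mathbf n_s^T+O(\varepsilon),\qquad s<r_*.\tag{B8}$$

Now $|\mathbf n_s|^2=2c_\xi$ and $\sum_{s<q}d_s=q^2$. So if $K>q$, the first $q$ modes exhaust (B7), leaving $\sum_{\alpha\ge q}|f_\alpha|^2=O(\varepsilon/N)$.

*Conductance.* By (A4), (B1) and (B7), Eq. (5) applies with $\eta=1/N$. Inserting (B6) and (B8) yields (12) and (13). The term $\mathcal R$ collects the modes $\alpha\ge q$. For these, $x_\alpha/(1+x_\alpha^2)\le\min(1,\tau_q)$, so (B5) gives the stated bound.

*Relative error.* Let $G_*$ be the sum of the explicit terms, and put $h=h_{q-1}$, so that $y_{q-1}\asymp Nh$. There are three cases.

- If some $y_s$ lies in $[1/N,N]$, the sum in (13) gives $G_*\ge cN^{-2}$.
- If none does and $y_{q-1}<1/N$, the modulus in (12) is at least $1-O(1/N)$.
- If $y_{q-1}>N$, the last term of the sum in (13) gives $G_*\ge c/(N^2h)$.

Thus $G_*\ge cN^{-2}/(1+h)$, and the error in (12) is $O(\varepsilon+\varepsilon h)\,G_*$. Comparison with the term $s=q-1$ gives $\mathcal R=O(\varepsilon^2+\ell^2h^2)\,G_*$. Since $\varepsilon h\le\varepsilon^2+h^2$, the theorem follows. ∎

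## Appendix C: Proof of Theorem 2

The eigenvalues $x_\alpha$ are proportional to $\gamma$, and the vectors $f_\alpha$ do not depend on it. We compute both at $\gamma=1$. Put $R_s=\sum_i\min(K_i,s)$.

*Eigenvalues.* Let $S$ contain $r_i$ sites of cluster $i$, and pass to Newton differences within each cluster. Differences of order at least $q$ are fixed combinations of the $v_t$, so they have bounded norm. Hadamard's inequality gives

$$\det g_S\le C\prod_i\ \prod_{s<\min(r_i,q)}N^{d_s}.$$

If all $r_i\le q$, (A5) gives a matching lower bound, because the $\varphi_s^{\xi_i}$ are linearly independent modulo polynomials. The dominant sets in $e_r$ therefore collect the $r$ largest available exponents. By (B3),

$$x_\alpha\asymp N^{d_s}\quad(R_s\le\alpha<R_{s+1},\ s<q),\qquad x_\alpha=O(1)\quad(\alpha\ge R_q).\tag{C1}$$

*Weights.* Let $\Pi_s$ project on the span of the polynomials of degree less than $q$ and the $\varphi_a^{\xi_i}$ with $a<\min(K_i,s)$. The argument for (B7) again gives $\sum_\alpha|f_\alpha|^2=O(1/N)$.

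Take $r=R_s$ in (B2), with $s\le q$. On the left, $I=\{0,\dots,r-1\}$ dominates by a factor of order at least $N$. On the right, so do the sets with $r_i=\min(K_i,s)$. Equations (A4) and (A5) then give

$$\begin{aligned}\rho N\sum_{\alpha<R_s}f_\alpha(1)^2&=\Pi_s(0,0)-q^2+O(1/N),\\ \rho N\Big[g_{1N}-\sum_{\alpha<R_s}f_\alpha(1)f_\alpha(N)\Big]&=(-1)^{q+1}\Pi_s(0,1)+O(1/N).\end{aligned}\tag{C2}$$

The modes $\alpha\ge R_q$ have total weight $\mathrm{tr}(P^\Lambda-P^S)+O(N^{-2})$, where $S$ is a dominant set for $s=q$. Passing from $S$ to $\Lambda$ adds finitely many independent, fixed combinations of bulk $v_t$. By (A2), their Gram matrix is bounded below. Their overlaps are $O(N^{-1/2})$ with the $Y$'s and $O(1/N)$ with $u_1$ and $u_N$. The lower bound and the $O(1/N)$ overlaps persist after projecting out the $Y$'s. So this total weight is $O(N^{-2})$.

*Nondegeneracy.* We claim that, for $s<q$,

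$$\Pi_s(0,1)\ne0,\qquad\text{and}\qquad\Pi_{s+1}(0,0)>\Pi_s(0,0)\ \text{ if }s<K.\tag{C3}$$

We use the Schoenberg–Whitney theorem in its Hermite form [13]. Consider a spline of degree less than $p$ with knots $k_1\le\dots\le k_R$ and zeros $t_1\le\dots\le t_{p+R}$, both counted with multiplicity. It vanishes identically if $t_j<k_j<t_{j+p}$ for all $j$, provided the two multiplicities add up to at most $p$ at each point.

Define

$$U(x)=\frac{x^{q-1}}{(q-1)!}-\int_0^x\frac{(x-t)^{q-1}}{(q-1)!}\,\Pi_s(0,t)\,dt.$$

This is a spline of degree less than $p$, with knots $\xi_i$ of multiplicity $m_i=\min(K_i,s)\le q-1$. It is nonzero, since $U^{(q-1)}(0)=1$. For $a<q$ and $x>0$ we have $U^{(a)}(x)=[(1-\Pi_s)\varphi_a^x](0)$. So $U$ has zeros of multiplicity $q-1$ at $0$, $m_i$ at $\xi_i$, and $q$ at $1$. These number $p+R_s-1$.

Suppose there were one more zero, at some $\xi_i$ or at $1$. Since $m_i\le q-1$, at least $j$ of the listed zeros would lie strictly below $k_j$, and at most $j+p-2$ would lie at or below it. The interlacing condition would hold and force $U=0$, a contradiction.

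Hence $\Pi_s(0,1)=-U^{(q)}(1)\ne0$, and $U^{(m_i)}(\xi_i)\ne0$. If $K_i>s$, adjoining $\varphi_s^{\xi_i}$ raises the kernel at $(0,0)$ by $U^{(s)}(\xi_i)^2/\|(1-\Pi_s)\varphi_s^{\xi_i}\|^2>0$. This proves (C3).

*Conductance.* Restore $\gamma$. By (C2) and (C3), each group of modes with $s<\min(K,q)$ has total weight $\asymp1/N$. By (5), (B1) and (C1), these groups contribute an amount comparable to the second term of (15). The remaining modes and $T$ contribute $O(N^{-2})$.

It remains to show that $G\ge cN^{-2}$. This is immediate if some $\gamma N^{d_s}$ in the sum lies in $[1/N,N]$. Otherwise, the first $s$ of these numbers exceed $N$ and the rest are below $1/N$. Here $s<q$, because $\gamma N^{d_{q-1}}\le N$. Then (B1) and (C2) give $\rho N|\mathsf g_{1N}|=|\Pi_s(0,1)|+O(1/N)$, and (C3) gives $T\ge cN^{-2}$. ∎

## Appendix D: Proof of Theorem 3

Write $g(z)=(A+z)^{-1}$ and $D_N=\det(A+z)$, so that $g_{11}(z)=D_{N-1}/D_N$. Put $z=b_0\delta^p$ and $\lambda=N\delta$. We need $\arg\delta=0$, and also $\arg\delta=\pi/(2p)$, which corresponds to $z=i\gamma/2$.

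*Determinant expansion.* Regard the symbol as a Laurent polynomial in $t=e^{i\theta}$, and write $a+z=a_nt^{-n}\prod_{j=1}^{2n}(t-t_j)$. For distinct roots, Widom's formula [14] states that

$$D_N=\sum_{|I|=n}\frac{\prod_{j\in I}t_j^n}{\prod_{j\in I,\,l\notin I}(t_j-t_l)}\Big[(-1)^na_n\prod_{j\in I}t_j\Big]^N.\tag{D1}$$

For small $z\neq0$, there are $p$ roots near $1$, namely $t_j=\exp[\delta\omega_j+O(\delta^3)]$. The other roots stay away from the unit circle, with half of them outside it. The discriminant is a nonzero polynomial in $z$. So the roots are distinct, and their separations are bounded below by a power of $|\delta|$.

Assume that $|\lambda|$ is bounded below. Terms of (D1) that omit a distant outer root, or include a distant inner root, are smaller than the largest term by $O(N^Ce^{-cN})$. The other terms are labelled by sets $I$ of $q$ near roots. With $\Omega_I=\sum_{j\in I}\omega_j$, they have two properties.

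- Up to a common factor, the coefficient is $[1+O(\delta)]/\prod_{j\in I,\,l\notin I}(\omega_j-\omega_l)$.
- The quantity raised to the power $N$ is $\rho(z)\exp[\delta\Omega_I+O(\delta^3)]$, where $\rho(z)$ is common to all of them. The factorization $b=|\beta|^2$ gives $\rho(z)=\rho+O(z)$.

For fixed $\lambda>0$ with $D(\lambda)\ne0$, we obtain

$$\rho g_{11}(z)=1-\Phi(\lambda)/N+O(N^{-2}).\tag{D2}$$

Now let $|\lambda|\to\infty$ and $\delta\to0$ on either ray. We have $\mathrm{Re}(\delta\omega_j)>0$ exactly for $j\le q$, so the set $I=\{1,\dots,q\}$ dominates by a factor $e^{c|\lambda|}$. For this set $\Omega_I=1/\sin(\pi/p)$. Therefore

$$\rho g_{11}(z)=1-\frac{\delta\,[1+o(1)]}{\sin(\pi/p)},\qquad\Phi(\lambda)=\frac{\lambda\,[1+o(1)]}{\sin(\pi/p)}.\tag{D3}$$

For $w>0$, the eigenvector expansion of $A$, mirror symmetry, and the bound $|E+iw|\ge(E+w)/\sqrt2$ for $E>0$ give

$$|g_{1N}(iw)-g_{1N}(0)|\le\sqrt2\,[g_{11}(0)-g_{11}(w)].\tag{D4}$$

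By passing to subsequences, it suffices to treat $X\to\infty$ and bounded $X$.

*Large $X$.* Equations (5) and (D3) give $G-T=(\chi/N)\mathcal F(X)[1+o(1)]\asymp|\delta|$, together with the second limit in (19). By (D3) and (D4), $T=O(|\delta|^2)$. Both $T$ and $N^{-2}$ are thus negligible, and (18) holds.

*Bounded $X$.* Define

$$\Phi_N(Z)=\rho N\left[g_{11}(0)-g_{11}(b_0Z/N^p)\right]=\sum_\alpha\frac{c_\alpha Z}{Z+E_\alpha}.$$

Here $c_\alpha\ge0$, and the $E_\alpha$ are the eigenvalues of $N^pA/b_0$. Since $\mathrm{tr}\,g=O(N^p)$, we have $E_\alpha\ge E_*>0$ for all $N$.

By (A4) and (D2), $\Phi_N(Z)\to\Phi(Z^{1/p})-q^2$ for $Z>0$ outside a discrete set. As $c_\alpha\ge0$, boundedness at one such point implies local boundedness on $\mathbb C\setminus(-\infty,-E_*]$. Vitali's theorem then gives locally uniform convergence on that domain, for both $\Phi_N(Z)$ and $\Phi_N(Z)/Z$.

Equation (A5) and Lemma 1 give $\sqrt{\rho b_0}\,N^{1-q}g_{1j}\to\xi^{q-1}(1-\xi)^q/(q-1)!$ as $j/N\to\xi$. By dominated convergence,

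$$\Phi_N'(0)=\rho b_0N^{1-p}\sum_jg_{1j}^2\ \longrightarrow\ \int_0^1\frac{\xi^{p-2}(1-\xi)^p}{[(q-1)!]^2}\,d\xi.$$

This integral is the first constant in (19).

For bounded $X$, we have $\mathrm{Im}\,\Phi_N(iX)/X=\sum_\alpha c_\alpha E_\alpha/(E_\alpha^2+X^2)\ge c\,\Phi_N'(0)$. Hence $\mathrm{Im}\,\Phi_N(iX)=\mathcal F(X)[1+o(1)]$ uniformly, including as $X\to0$. Equation (5) now gives the second term of (18).

Finally, (A4) and (D4) give $T=\chi^2q^2N^{-2}[1+o(1)]+O(X/N^2)$. The last error is negligible compared with $\mathcal F(X)/N\asymp X/N$. ∎
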